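# Conformal anomalies and duality identities on spaces with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** The heat kernel coefficients of antisymmetric tensor fields on a compact manifold with boundary obey a short list of linear identities, in any dimension and at any order, and the list is proved to be complete. One member is the identity noticed by Moss and Poletti on four-dimensional Einstein spaces. The mechanism behind it also shows that the conformal anomaly of a gauge boson is unaffected by a Chern–Simons term on the boundary, whatever the metric.

## I. INTRODUCTION

The purpose of this letter is to account for two coincidences among conformal anomalies on spaces with boundary, and to find every identity of the first kind. Moss and Poletti [1] tabulated the coefficient $B_2$ for $p$-forms on four-dimensional Einstein spaces and noticed that

$$2B_2(\Delta_4)-B_2(\Delta_3)+B_2(\Delta_1)-2B_2(\Delta_0)=0. \tag{1}$$

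(Their preprint has $\Delta_2$ in the third term, but its tables show that $\Delta_1$ is meant.) This gives the vector field the same anomaly for absolute and relative boundary conditions, a fact later extended to all four-dimensional metrics [2]. Elizalde and Vassilevich [3] found that the anomaly on a flat ball is also unchanged by a boundary Chern–Simons term. Both papers suggested that something more general was at work.

These anomalies enter one-loop quantum cosmology and boundary conformal field theory. Identities between them are useful because general formulae for boundary terms are available only at low orders.

There are two main results. The first is that Eqs. (16)–(19) generate all the universal linear relations between the $p$-form coefficients of order $k$ in dimension $n\ge2$. Exactly $\min(k,n)$ of the $n+1$ coefficients are independent when $k\ge3$, and one when $k\le2$.

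The second, Eq. (11), is that the anomaly of the conformal gauge field does not depend on the Chern–Simons coupling, in every even dimension and for every metric. When the metric is a product near the boundary, Eq. (14) gives the coupling dependence of the whole determinant.

Both results rest on a version of (1) that holds for arbitrary inner products on forms. For the usual inner products this version also follows from the torsion formula of Brüning and Ma [4], and we do not claim that case as new.

## II. ONE LOOP AMPLITUDES

Let $M$ be a compact Riemannian $n$-manifold with smooth boundary $\Sigma$, possibly empty, and outward unit normal $\nu$. We let the fields propagate in a medium, described by a smooth positive Hermitian endomorphism $G_p$ of the bundle of $p$-forms for each $p$. The vacuum is $G=1$, and a change of metric is a special change of $G$.

The inner product is $\langle\omega,\eta\rangle=\int_M(\omega,G_p\eta)$, the adjoint of $d$ is $d^*=G^{-1}\delta G$, and $\Delta_p=dd^*+d^*d$. Unless stated otherwise we impose absolute boundary conditions,

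$$\iota_\nu G_p\,\omega=0,\qquad \iota_\nu G_{p+1}\,d\omega=0. \tag{2}$$

Relative conditions require instead that the pull-backs of $\omega$ and $d^*\omega$ to $\Sigma$ vanish.

The problem is elliptic with parameter. The interior symbol is positive because the symbol sequence of $d$ is exact. At a boundary point, freeze the coefficients and fix a tangential momentum $\xi$. A decaying solution of $(\Delta+z)\omega=0$ on the half-line, subject to (2), satisfies

$$\|d\omega\|^2+\|d^*\omega\|^2+z\|\omega\|^2=0 .$$

Hence $\omega=0$ unless $z\le0$. If $z=0$ and $\xi\ne0$, then $\omega$ is closed and coclosed. It equals $d(\iota_\xi\omega)/(i|\xi|^2)$, and an integration by parts again gives $\omega=0$.

The standard theory of such problems [5] now provides, for any smooth endomorphism $\alpha$, an expansion

$$\mathrm{Tr}\,(\alpha e^{-t\Delta_p})\sim\sum_{k\ge0}a_k(\alpha,\Delta_p)\,t^{(k-n)/2}. \tag{3}$$

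It has no logarithms, can be differentiated in $t$, and is uniform in parameters. Each coefficient is the sum of integrals of local densities over $M$ and $\Sigma$. We put $\theta_p=\mathrm{Tr}\,e^{-t\Delta_p}$ and $a_k(\Delta_p)=a_k(1,\Delta_p)$, so that $B_2$ in (1) is $a_4$.

The zero modes are counted by the Betti numbers $b_p$. The other modes come in pairs: a unit coexact $p$-form $\phi$ with eigenvalue $\sigma$, and the exact form $\psi=d\phi/\sqrt\sigma$. Therefore

$$\sum_p(-1)^p\theta_p=\chi, \tag{4}$$

where $\chi$ is the Euler number of $M$.

As in [1], the anomaly of a gauge field $A_p$ of rank $p$, including its ghosts, is

$$B(A_p)=\sum_{q=0}^{p}(-1)^{p-q}(p-q+1)\,a_n(\Delta_q). \tag{5}$$

We need a variational formula of the kind introduced by Ray and Singer [6]. Let $G$ depend analytically on $\epsilon$ and set $\alpha_p=G_p^{-1}\partial_\epsilon G_p$. Although (2) changes with $\epsilon$, each $\sigma$ is a stationary value of $\langle d\phi,d\phi\rangle/\langle\phi,\phi\rangle$ on the maximal domain of $d$, which does not change. Analytic perturbation theory [7] gives

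$$\partial_\epsilon\sigma=\sigma\big(\langle\psi,\alpha_{p+1}\psi\rangle-\langle\phi,\alpha_p\phi\rangle\big).$$

The resulting bound $|\partial_\epsilon\sigma|\le C\sigma$ justifies differentiating heat traces term by term. Each pair contributes $(-1)^{p+1}e^{-t\sigma}$ to $\Theta(t)=\sum_p(-1)^p\,p\,\theta_p$, and zero modes contribute a constant. Consequently

$$\partial_\epsilon\Theta=t\,\partial_t\sum_p(-1)^p\,\mathrm{Tr}\,(\alpha_pe^{-t\Delta_p}). \tag{6}$$

It is convenient to collect the heat traces in one polynomial,

$$Z=\sum_p(-1)^p(x+y)^{n-p}(x-y)^p\,\theta_p\sim\sum_kZ_k\,t^{(k-n)/2},\qquad Z_k=\sum_{j=0}^n\kappa_{j,k}\,x^{n-j}y^j. \tag{7}$$

For fixed $k$, the $\kappa_{j,k}$ are an invertible linear transform of the $a_k(\Delta_p)$, the Krawtchouk transform. The first two are

$$\kappa_{0,k}=\sum_p(-1)^pa_k(\Delta_p),\qquad \kappa_{1,k}=\sum_p(-1)^p(n-2p)\,a_k(\Delta_p).$$

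In the vacuum $Z$ has two useful properties. The first is that $Z$ and its densities are multiplicative under products with a closed manifold. A flat circle multiplies the densities by $y/\sqrt{\pi t}$.

The second is a *parity rule*: when $j+k-n$ is odd, the interior density of $\kappa_{j,k}$ vanishes, and so does the boundary density if the metric is a product near $\Sigma$. Indeed, interior densities vanish for odd $k$, while the Hodge star, applied locally, shows that they are invariant under $Z(x,y)\to(-1)^nZ(x,-y)$. For a product metric the method of images adds $\frac14\big(\theta_p(\Sigma)-\theta_{p-1}(\Sigma)\big)$ to $\theta_p$, and hence $\frac12xZ_\Sigma$ to $Z$. The interior statement then applies to $\Sigma$.

## III. ANTISYMMETRIC TENSORS

The right-hand side of (6) has no constant term in its expansion, because $t\partial_t$ annihilates constants. Any two media are joined by a line segment, so the constant term of $\Theta$ is independent of $G$. We evaluate it for a metric that is a product near $\Sigma$, where the parity rule gives $\kappa_{1,n}=0$. With (4), this proves that

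$$\sum_{p=0}^n(-1)^p\Big(p-\frac n2\Big)\,a_n(\Delta_p)=0 \tag{8}$$

for every metric and every medium. Equation (1) is the vacuum case with $n=4$.

Suppose that $M$ is oriented. The map $\omega\mapsto *G_p\omega$ carries the absolute problem in degree $p$ to the relative problem in degree $n-p$ for the dual medium $\tilde G_{n-p}=*\,G_p^{-1}*^{-1}$. Label the two boundary conditions by $a$ and $r$. Then (5) gives

$$B^a(A_p;G)-B^r(A_{n-p-2};\tilde G)=\sum_{q=0}^n(-1)^{p-q}(p+1-q)\,a_n(\Delta_q),$$

where fields of negative rank have zero anomaly. By (4) and (8),

$$B^a(A_p;G)-B^r(A_{n-p-2};\tilde G)=(-1)^p\Big(p+1-\frac n2\Big)\chi. \tag{9}$$

For $n=4$ and $p=2,3,4$ we recover the values $\chi$, $-2\chi$ and $3\chi$ found in [1].

## IV. CHERN–SIMONS BOUNDARY CONDITIONS

Let $M$ be oriented, with $n=2m$, and let $A$ be the conformally invariant gauge field of rank $m-1$. On $m$-forms $\tau=i^{m^2}*$ is Hermitian and $\tau^2=1$. For a constant $\lambda$, consider the action

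$$S=\frac12\int_M\big(dA,(1+\lambda\tau)\,dA\big).$$

The term in $\lambda$ is a total derivative, equal to $\frac\lambda2\int_\Sigma A\wedge dA$ when $n=4$. For odd $m$ the field is taken to be complex.

Gauge fixing leads to the Hodge Laplacian with boundary conditions

$$\iota_\nu A=0,\qquad \iota_\nu(1+\lambda\tau)\,dA=0, \tag{10}$$

which contain tangential derivatives. We call this operator $\Delta^\lambda$. The ghosts keep absolute conditions. We shall show that

$$a_n(\Delta^\lambda)=a_n(\Delta^0)\qquad\text{for }|\mathrm{Re}\,\lambda|<1. \tag{11}$$

First take $\lambda$ real, and choose the medium

$$G_p=1\ \ (p<m),\qquad G_m=1+\lambda\tau,\qquad G_p=1-\lambda^2\ \ (p>m). \tag{12}$$

Then $d^*=\delta(1+\lambda\tau)$ on $m$-forms, $d^*=(1-\lambda\tau)\delta$ on $(m+1)$-forms, and $d^*=\delta$ otherwise. We have $\delta\tau d=0$, $d\tau\delta=0$ and $d\delta\tau=\tau\delta d$. It follows that every $\Delta_p$ is the ordinary Hodge Laplacian as a differential operator.

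The conditions (2) differ from those of the vacuum only in degrees $m-1$ and $m$. In degree $m-1$ they are exactly (10), and degree $m$ has weight zero in (8). Subtracting the vacuum case of (8) therefore leaves (11).

For complex $\lambda$ the half-line identity becomes

$$\|\delta A\|^2+\|dA\|^2+\lambda\langle dA,\tau dA\rangle+z\|A\|^2=0,$$

with vacuum norms. If $|\mathrm{Re}\,\lambda|<1$ and $\mathrm{Re}\,z\ge0$, its real part forces $dA=\delta A=0$, and ellipticity follows as before. The symbols that determine $a_n$ are then holomorphic in $\lambda$, so (11) extends to the whole strip. This includes the imaginary couplings that correspond to a real $\theta$ angle.

By (9), relative conditions give the same anomaly. In four dimensions the value known for absolute conditions [1,2] therefore holds for the whole family:

$$B(A_1)=-\frac{31}{90}\chi+\frac1{160\pi^2}\int_MC_{abcd}C^{abcd}+\frac1{16\pi^2}\int_\Sigma\Big(\frac45C_{abcd}K^{ac}\nu^b\nu^d+\frac{16}{35}\,\mathrm{tr}\hat K^3\Big). \tag{13}$$

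Here $C$ is the Weyl tensor, $K_{ab}$ is the extrinsic curvature and $\hat K$ is its trace-free part. In particular the parity-odd term $\varepsilon^{abc}K_a{}^d\nabla_bK_{cd}$, which symmetry allows when $\lambda\neq0$, is absent.

The determinant does depend on the coupling. Let $\lambda\in(-1,1)$ and let the metric be a product near $\Sigma$. Write $\ell=\int_ML$ for the integral of the Hirzebruch form. Let $V(\lambda)$ be the Gram determinant, in the medium (12), of the harmonic representatives of a fixed basis of $H^m(M)$. With zero modes omitted from the $\zeta$-determinants,

$$\frac{V(\lambda)\det\Delta^\lambda}{V(0)\det\Delta^0}=\Big(\frac{1+\lambda}{1-\lambda}\Big)^{\ell/2}(1-\lambda^2)^\gamma,\qquad \gamma=\frac{(-1)^m\chi}2-\sum_{p>m}(-1)^{p-m}b_p. \tag{14}$$

To prove this, take the Mellin transform of (6) with $\epsilon=\lambda$. Only the pairs of modes in degrees $m-1$ and $m$ move, so

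$$\partial_\lambda\log\det\Delta^\lambda=\sum_p(-1)^{p-m}\big[a_n(\alpha_p,\Delta_p)-\mathrm{Tr}\,(\alpha_p\Pi_p)\big], \tag{15}$$

where $\Pi_p$ projects onto zero modes. Here $\alpha_p=0$ for $p<m$, $\alpha_m=(\tau-\lambda)/(1-\lambda^2)$, and $\alpha_p=-2\lambda/(1-\lambda^2)$ for $p>m$.

The boundary densities in (15) are intrinsic invariants of the oriented manifold $\Sigma$, with the odd number $n-1$ of derivatives. Their parity-even part vanishes for that reason. Their parity-odd part defines a natural scale-invariant form. Such a form is a Pontryagin form by Gilkey's theorem [8], so it vanishes in the odd degree $n-1$.

The interior densities are those of the vacuum. They are symmetric under $p\to n-p$, their alternating sum is the Euler form, and the density with $\tau$ inserted is $L$ [8]. The heat coefficients in (15) therefore add up to

$$\frac{\ell-(-1)^m\lambda\chi}{1-\lambda^2}.$$

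Finally, harmonic representatives vary by exact forms, which are orthogonal to zero modes. Thus $\mathrm{Tr}(\alpha_m\Pi_m)=\partial_\lambda\log V$, while $\mathrm{Tr}(\alpha_p\Pi_p)=b_p\,\partial_\lambda\log(1-\lambda^2)$ for $p>m$. Integrating (15) gives (14).

## V. HEAT KERNEL IDENTITIES

We return to the vacuum and consider all orders. On every compact manifold of dimension $n\ge2$,

$$\kappa_{j,k}=0\qquad (j<n-k), \tag{16}$$

$$\kappa_{n-k+1,k}=0\qquad(1\le k\le n), \tag{17}$$

$$\kappa_{0,k}=0\qquad(k\ne n), \tag{18}$$

$$3\kappa_{n,2}+\kappa_{n-2,2}=0. \tag{19}$$

The family (17) extends (1) to lower orders, and examples are given in Table I. Equation (18) is just (4).

Write the metric near $\Sigma$ as $dr^2+h_r$ and put $h^{(i)}=\partial_r^ih_r|_{r=0}$ for $i\ge1$. The *weight* of a local invariant is the number of derivatives of the metric in each term. The interior density of $\kappa_{j,k}$ has weight $k$. Its boundary density has weight $k-1$, and is a sum of complete contractions of the curvature of $h_0$, the $h^{(i)}$, and their tangential covariant derivatives [9].

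We use Gilkey's restriction argument [9]: a scalar invariant of weight $w$ is zero if it vanishes on all products of a $w$-dimensional geometry with a flat torus. To see this, choose coordinates in which the metric is Euclidean to first order at a point. The remaining Taylor coefficients are independent variables, and each carries at most twice as many indices as its weight. Invariance under reflections makes each index value occur an even number of times in a monomial. A monomial thus involves at most $w$ values, and after permuting coordinates it survives on the product.

For $k\le n$, the densities of $Z_k$ on the product of a $k$-manifold with a flat torus are $(y/\sqrt\pi)^{n-k}$ times those in dimension $k$. The coefficient of $y^j$ with $j<n-k$ therefore vanishes on such products, and hence always. This proves (16).

For (17), the interior density vanishes by the parity rule. Let $Q^{(n)}$ be the boundary density. On the same products it reduces to $\pi^{-(n-k)/2}Q$, where $Q$ is the boundary density of $\kappa_{1,k}$ in dimension $k$. We claim that $Q$ is a tangential divergence.

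Split $Q=\sum_sQ_s$ according to the degree $s$ in the tensors $h^{(i)}$. The parity rule gives $Q_0=0$. The finitely many $h^{(i)}$ that occur can be prescribed freely at one end of a cylinder $\Sigma\times[0,1]$ whose metric is a product near the other end. Equation (8) on this cylinder shows that $\int_\Sigma Q=0$ for all such data. Rescaling the $h^{(i)}$ by a common factor gives $\int_\Sigma Q_s=0$ for each $s$.

Euler's identity for homogeneous polynomials and integration by parts give

$$sQ_s=\sum_ih^{(i)}\cdot\mathcal E_i+\mathrm{div}\,Y_s,$$

where $\mathcal E_i$ is the variational derivative of $\int_\Sigma Q_s$ with respect to $h^{(i)}$, and $Y_s$ is a vector built by contractions. The $\mathcal E_i$ vanish because the integral vanishes identically. Hence $Q=\mathrm{div}\,Y$, with $Y=\sum_{s\geq1}Y_s/s$.

The same contractions define $Y$ in dimension $n$. The invariant $Q^{(n)}-\pi^{-(n-k)/2}\mathrm{div}\,Y$ has weight $k-1$ and vanishes on the products, so it is zero. Integrating over $\Sigma$ proves (17).

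For (19), consider first an oriented surface. There $\theta_0$ and $\theta_2$ are the Neumann and Dirichlet scalar traces $\theta_N$ and $\theta_D$, with coefficients $a_k^N$ and $a_k^D$. By (4),

$$Z=\chi\,x^2+2(\theta_N-\theta_D)\,xy+(2\theta_N+2\theta_D-\chi)\,y^2. \tag{20}$$

Both traces have constant term $\chi/6$ [10], so $Z_2=\chi e$ with $e=x^2-y^2/3$. In dimension $n$, the left-hand side of (19) is a universal combination of $\int_MR$ and $\int_\Sigma K$. It vanishes on the product of a torus with a sphere or a flat disc, so both coefficients are zero.

## VI. COMPLETENESS

We now prove that any relation $\sum_pc_p\,a_k(\Delta_p)=0$ valid on all compact $n$-manifolds, $n\geq2$, is a linear combination of (16)–(19).

Call $j$ *free* if $\kappa_{j,k}$ is not set to zero by (16)–(18), leaving out $j=n$ when $k=2$. Let $\mathcal S_{n,k}$ be the linear span of the polynomials $Z_k$ of all compact $n$-manifolds. Its dimension is at most the number of free indices. It suffices to find, for each free $j$, an element of $\mathcal S_{n,k}$ whose lowest power of $y$ is $y^j$, since these elements are independent.

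Taking a product with a circle shows that $y\,\mathcal S_{n,k}\subset\mathcal S_{n+1,k}$. Taking a product with a two-sphere, and separating the powers of its radius, shows that $e\,\mathcal S_{n,k}\subset\mathcal S_{n+2,k+2}$. A point gives $1\in\mathcal S_{0,0}$ and an interval gives $x\in\mathcal S_{1,1}$. We show below that

$$xy,\ y^2\in\mathcal S_{2,k}\quad(k\ge3),\qquad x^2y+O(y^2)\in\mathcal S_{3,k}\quad(k\ge4). \tag{21}$$

Put $i=n-j$ and $s=k-i$. A free index has either $s=0$, or else $s\ge2$ and $j\ge1$. The required elements are as follows.

- If $s=0$, take $e^{\lfloor i/2\rfloor}y^j$, multiplied by $x$ when $i$ is odd.
- If $s\ge2$ and $i$ is odd, multiply $xy\in\mathcal S_{2,s+1}$ by $e^{(i-1)/2}y^{j-1}$.
- If $s\ge2$ and $i$ is even and positive, multiply $x^2y+O(y^2)\in\mathcal S_{3,s+2}$ by $e^{(i-2)/2}y^{j-1}$.
- If $s\ge2$ and $i=0$, then $k\ge3$. Multiply $y^2\in\mathcal S_{2,k}$ by $y^{n-2}$.

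It remains to prove (21). By (20), its first part says that $a_k^N$ and $a_k^D$ are linearly independent functionals of the surface for $k\ge3$. Take the cylinder $0\le r\le r_0$ with metric

$$\big(1+\epsilon u(r)\big)(dr^2+dv^2),$$

where $v$ has period $2\pi$ and $u$ vanishes near $r_0$. The coefficients are local and analytic in $\epsilon$, so we may expand them in $\epsilon$.

At $\epsilon=0$ the method of images gives

$$\partial_\epsilon\theta_{N,D}=-t\partial_t\,\mathrm{Tr}\,(ue^{-t\Delta})\sim-t\partial_t\Big[\frac1{2t}\int_0^\infty u(r)\big(1\pm e^{-r^2/t}\big)\,dr\Big].$$

If $u=r^{k-1}$ near $r=0$, then

$$\partial_\epsilon a_k^N=-\partial_\epsilon a_k^D=-\frac{k-2}8\,\Gamma(k/2)\ne0. \tag{22}$$

The only possible relation is therefore $a_k^N+a_k^D=0$, which we exclude at second order.

Let $\mathcal R$ be the resolvent $(\Delta+z)^{-1}$ of the flat cylinder. For the perturbed metric,

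$$\mathrm{Tr}\,(\Delta+z)^{-2}=\mathrm{Tr}\,\mathcal R^2-\mathrm{Tr}\,\partial_z^2\log(1+\epsilon z\mathcal Ru)\sim\sum_k\Gamma(1+k/2)\,a_k\,z^{-1-k/2}.$$

The coefficient of $\epsilon^2$ is $\frac12\partial_z^2\big[z^2\,\mathrm{Tr}(\mathcal Ru\mathcal Ru)\big]$. At tangential momentum $\xi$, the half-line kernel of $\mathcal R$ is $(e^{-\mu|r-r'|}\pm e^{-\mu(r+r')})/2\mu$, where $\mu^2=\xi^2+z$. Adding the two boundary conditions, and discarding exponentially small terms, we obtain

$$\sum_{N,D}\mathrm{Tr}(\mathcal Ru\mathcal Ru)\sim\int\frac{d\xi}{2\mu^2}\iint u(r)u(r')\big(e^{-2\mu|r-r'|}+e^{-2\mu(r+r')}\big)\,dr\,dr'.$$

The double integral has the expansion $\sum_kC_k(2\mu)^{-k-1}$, with

$$C_k=2\int_0^\infty u\,u^{(k)}\,dr+\sum_{a+b=k-1}u^{(a)}(0)\,u^{(b)}(0). \tag{23}$$

The integral of $\mu^{-k-3}$ over $\xi$ is a positive multiple of $z^{-1-k/2}$. The $\epsilon^2$ term of $a_k^N+a_k^D$ is thus a positive multiple of $k(k-2)C_k$.

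For $u=e^{-r}$ we find $C_k=(-1)^k(1-k)\neq0$. Cutting $u$ off sufficiently far out, on a long cylinder, keeps $C_k$ nonzero. This proves the first part of (21).

Since $\kappa_{0,k}=0$, the second part asks for a three-manifold with $\kappa_{1,k}\ne0$, for each $k\ge4$. Choose a connected surface $X$ that contains a flat open set and has $a^N_{k-2}+a^D_{k-2}\ne0$. A flat disc serves for $k=4$, and the cylinders above serve for $k\ge5$.

Let $\beta$ be a smooth function supported in the flat set, with integral equal to the area of $X$. Solve $\Delta f=1-\beta$ with Neumann conditions, and give $X\times S^1$ the metric $g_X+e^{2\epsilon f}dw^2$, where $w$ has period $2\pi$. Then $\alpha=f$ on forms without $dw$ and $\alpha=-f$ on forms containing $dw$. At $\epsilon=0$, Eq. (6) becomes

$$\partial_\epsilon\Theta\sim t\partial_t\big[2\sqrt{\pi/t}\;U(t)\big],\qquad U=\sum_p(-1)^p\,\mathrm{Tr}_X(fe^{-t\Delta_p})\sim\sum_kU_k\,t^{(k-2)/2}.$$

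Each real normalised Neumann or Dirichlet eigenfunction $\phi$ on $X$, with eigenvalue $\sigma>0$, gives one even form and one 1-form. Their squared pointwise norms differ by

$$\phi^2-|d\phi|^2/\sigma=\Delta(\phi^2)/2\sigma .$$

Both $f$ and $\phi^2$ have zero normal derivative, so $\Delta$ can be moved onto $f$. This gives

$$-\partial_tU=\frac12\sum_{N,D}\mathrm{Tr}\big((1-\beta)e^{-t\Delta}\big).$$

The function $\beta$ contributes only at leading order, because it is supported where $X$ is flat. Hence $-(k-2)U_k=a_{k-2}^N+a_{k-2}^D$. Since $\kappa_{1,k}$ is $-2$ times the coefficient of order $k$ in $\Theta$,

$$\partial_\epsilon\kappa_{1,k}=2\sqrt\pi\,\frac{k-3}{k-2}\,\big(a_{k-2}^N+a_{k-2}^D\big)\ne0. \tag{24}$$

This completes the proof. Counting free indices gives $\dim\mathcal S_{n,k}=\min(k,n)$ for $k\ge3$, and $\dim\mathcal S_{n,k}=1$ for $k\le2$.

Two consequences follow. First, (5) is triangular, and by (9) the anomalies of ranks $n-1$ and $n$ are multiples of $\chi$. For $n\ge3$ the $n$ quantities $B^a(A_0),\dots,B^a(A_{n-2}),\chi$ are therefore linearly independent, and duality is the only relation between the anomalies.

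Second, there are no further polynomial identities, even between different orders. Coefficients add under disjoint unions, so a polynomial that vanishes on all attainable values vanishes on their linear span. Rescaling the metric splits that span into the spaces $\mathcal S_{n,k}$.

## VII. DISCUSSION

The results agree with direct calculations where these exist. Equation (11) reproduces the result on the ball [3], where the heat kernel becomes singular at $\lambda=\pm1$. For $n=4$ and $k=3$, Eq. (17) predicts

$$a_3(\Delta_2)=3a_3(\Delta_0)+3a_3(\Delta_4).$$

In the formula of Branson and Gilkey [11], the difference between the two sides has a density proportional to $-2K^2+2(K^2+K_{ab}K^{ab})-2K_{ab}K^{ab}$, which is zero.

On a two-dimensional disc, (14) gives $(1-\lambda^2)^{-1/2}$, corresponding to the Born–Infeld factor of the open string [12]. For $n=4$ and $b_2=b_3=b_4=0$ it gives

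$$(1+\lambda)^{(\chi+\ell)/2}(1-\lambda)^{(\chi-\ell)/2}.$$

The exponents have the form of Witten's modular weights [13], with the signature replaced by $\ell$. The two differ by the $\eta$ invariant of $\Sigma$ [14].

Several ingredients have earlier sources. The relation between duality and torsion on closed manifolds is developed in [15], and versions of (8) and (9) with a dilaton appear in [16]. The identities (16) go back to Günther and Schimming and to Gilkey [17], and (19) can be read off from [11]. Flat-space correlators suggest that the parity-even terms in (13) should not depend on the coupling [18]. To our knowledge, the identities (17) below the top order with a general boundary, the completeness of the list, and (11) and (14) in this generality have not been obtained before.

We have not evaluated the individual boundary coefficients in six dimensions, nor considered fermions. For a metric that is not a product near $\Sigma$, the derivation of (14) leaves an extra factor, the exponential of a local boundary integral, which remains to be computed.

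## REFERENCES

[1] I. G. Moss and S. J. Poletti, Phys. Lett. B **333**, 326 (1994), gr-qc/9405044.

[2] D. V. Fursaev, JHEP **12** (2015) 112, arXiv:1510.01427.

[3] E. Elizalde and D. V. Vassilevich, Class. Quantum Grav. **16**, 813 (1999), hep-th/9809211.

[4] J. Brüning and X. Ma, Geom. Funct. Anal. **16**, 767 (2006). For constant rescalings see W. Müller and B. Vertman, arXiv:1004.2067.

[5] R. Seeley, Amer. J. Math. **91**, 889 and 963 (1969); P. Greiner, Arch. Rational Mech. Anal. **41**, 163 (1971); G. Grubb, *Functional Calculus of Pseudodifferential Boundary Problems*, 2nd ed. (Birkhäuser, 1996).

[6] D. B. Ray and I. M. Singer, Adv. Math. **7**, 145 (1971). For general elliptic complexes see A. S. Schwarz, Commun. Math. Phys. **67**, 1 (1979).

[7] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Ch. VII.

[8] M. F. Atiyah, R. Bott and V. K. Patodi, Invent. Math. **19**, 279 (1973).

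[9] P. B. Gilkey, *Invariance Theory, the Heat Equation, and the Atiyah–Singer Index Theorem*, 2nd ed. (CRC Press, 1995).

[10] H. P. McKean and I. M. Singer, J. Diff. Geom. **1**, 43 (1967).

[11] T. P. Branson and P. B. Gilkey, Commun. Partial Diff. Eqs. **15**, 245 (1990).

[12] E. S. Fradkin and A. A. Tseytlin, Phys. Lett. B **163**, 123 (1985).

[13] E. Witten, Selecta Math. **1**, 383 (1995).

[14] M. F. Atiyah, V. K. Patodi and I. M. Singer, Math. Proc. Camb. Phil. Soc. **77**, 43 (1975).

[15] M. J. Duff and P. van Nieuwenhuizen, Phys. Lett. B **94**, 179 (1980); A. S. Schwarz and Yu. S. Tyupkin, Nucl. Phys. B **242**, 436 (1984); W. Donnelly, B. Michel and A. C. Wall, arXiv:1611.05920.

[16] P. Gilkey, K. Kirsten, D. Vassilevich and A. Zelnikov, hep-th/0209125; J. Álvarez López and P. Gilkey, arXiv:2010.01146.

[17] P. Günther and R. Schimming, J. Diff. Geom. **12**, 599 (1977); P. B. Gilkey, Adv. Math. **15**, 334 (1975). See also J. S. Dowker and K. Kirsten, hep-th/9608189.

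[18] C. P. Herzog, K.-W. Huang and K. Jensen, arXiv:1709.07431; L. Di Pietro, E. Lauria and P. Niro, arXiv:1902.09567.

**TABLE I.** Coefficients $c_p$ in the identities $\sum_pc_p\,a_k(\Delta_p)=0$ given by Eq. (17), with common factors removed. The first row is Eq. (1).

| $n$ | $k$ | $c_0$ | $c_1$ | $c_2$ | $c_3$ | $c_4$ | $c_5$ | $c_6$ |
|---|---|---|---|---|---|---|---|---|
| 4 | 4 | 2 | −1 | 0 | 1 | −2 | | |
| 4 | 3 | 3 | 0 | −1 | 0 | 3 | | |
| 5 | 5 | 5 | −3 | 1 | 1 | −3 | 5 | |
| 5 | 4 | 5 | −1 | −1 | 1 | 1 | −5 | |
| 5 | 3 | 5 | 1 | −1 | −1 | 1 | 5 | |
| 6 | 6 | 3 | −2 | 1 | 0 | −1 | 2 | −3 |
| 6 | 5 | 15 | −5 | −1 | 3 | −1 | −5 | 15 |
| 6 | 4 | 5 | 0 | −1 | 0 | 1 | 0 | −5 |
| 6 | 3 | 15 | 5 | −1 | −3 | −1 | 5 | 15 |
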